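\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\Gcd}{\operatorname{Gcd}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\V}{\mathcal V}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Separating rational and integral dimensions of groups]{Separating rational and integral dimensions of groups\\ by spreading automorphisms}
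\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We call an automorphism $\tau$ of a locally finite group $T$ spreading if, for every finite subgroup $F$, the $\tau$-translates of the averaging idempotent of $F$ generate $\Q T$ as a right ideal. We prove that some non-trivial countable locally finite group has such an automorphism. For all $n,h\ge1$, asymptotic powers of this group yield an elementary amenable group of cardinality $\aleph_n$ and Hirsch length $h$ whose Gorenstein cohomological dimension is $n+h$ over $\Q$ and $n+h+1$ over $\Z$. This disproves a conjecture of Talelli. We also obtain a three-generator group of rational homological dimension one which is not a filtered colimit of groups of rational cohomological dimension at most one. So the homological analogue of the Stallings--Swan--Dunwoody theorem, conjectured by Bridson and Kropholler, is false over $\Q$.
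\end{abstract}

\maketitle

\section*{Introduction}

This paper gives counterexamples to two conjectures. The first, due to Talelli \cite{Tal}, says that an elementary amenable group has the same Gorenstein cohomological dimension over $\Z$ and over $\Q$. The second, due to Bridson and Kropholler \cite{BK}, says that a group of homological dimension one over a ring is a filtered colimit of groups of cohomological dimension one over that ring. The first counterexample uses asymptotic products, as does the method by which Banakh, Protasov, Repov\v s and Slobodianiuk \cite{BPRS} classified homogeneous cellular ordinal balleans. It is recalled in Section~\ref{s:dim}, with the necessary homological facts. Section~\ref{s:crit} contains a flatness criterion and the main theorem, which asserts that the criterion can be met. Talelli's conjecture is disproved in Section~\ref{s:tal}, and the conjecture of Bridson and Kropholler in Section~\ref{s:one}. Sections~\ref{s:ext} and~\ref{s:pf} contain the proof of the main theorem.

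\section{Dimensions of groups and asymptotic powers}\label{s:dim}

Let $k$ be a non-zero commutative ring and $G$ a group. The flat, projective and Gorenstein projective dimensions of the trivial $kG$-module $k$ are denoted by $\hd_kG$, $\cd_kG$ and $\Gcd_kG$. We write $\pd$ for projective dimension. The following known facts will be used, for $n\in\w$.

\begin{enumerate}
\item[(F1)] Let $K$ be the union of a well-ordered chain of submodules $K_\alpha$ which starts with $0$ and is continuous at limit ordinals. If $\pd K_{\alpha+1}/K_\alpha\le n$ for all $\alpha$, then $\pd K\le n$ \cite{Aus}.
\item[(F2)] Over a ring of cardinality at most $\aleph_n$, flat modules have projective dimension at most $n+1$ \cite{Sim}.
\item[(F3)] Let $\e_\alpha$, $\alpha<\w_n$, be commuting idempotents of a ring. Assume that they are \emph{independent}, that is, $\prod_{\alpha\in K}\e_\alpha\prod_{\beta\in K'}(1-\e_\beta)\ne0$ for all disjoint finite sets $K,K'$. Then the left ideal they generate has projective dimension $n$ \cite{Os}.
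\item[(F4)] If $M=\varinjlim M_\lambda$ over a directed set and $\Ext^q(M_\lambda,N)=0$ for all $\lambda$ and all $q>0$, then $\Ext^i(M,N)$ is naturally isomorphic to $\varprojlim^i\Hom(M_\lambda,N)$ \cite[Th\'eor\`eme 4.2]{Jen}.
\item[(F5)] If $\cd_kG<\infty$, then $\Gcd_kG=\cd_kG$. If $H^i(G,N)\ne0$ for a $kG$-module $N$ of finite projective dimension, then $\Gcd_kG\ge i$ \cite{Holm}.
\item[(F6)] The invariant $\Gcd_\Z$ is subadditive in group extensions. It is at most the dimension of any contractible complex on which the group acts with finite stabilizers \cite{BDT}. A locally finite group of cardinality $\aleph_n$ has such a complex of dimension $n+1$ \cite{DKLT}.
\end{enumerate}

The classification in \cite{BPRS} rests on a continuous well-ordered chain of equivalence relations with uniform branching at each step. The steps are obtained by interleaving two sequences of enlargements. The chain then identifies the ballean with an asymptotic product, that is, a space of finitely supported transfinite sequences. We need no theorem of \cite{BPRS}, but we use an asymptotic product, in which one step is repeated along the following chain.

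\begin{example}\label{power}
For a group $T$ and an ordinal $\gamma$, the \emph{asymptotic power} $T^{<\gamma}$ is the group of sequences $(x_\alpha)_{\alpha<\gamma}$ in $T$ with finitely many non-trivial terms. An automorphism $\tau$ of $T$ acts on it coordinatewise. Put
$$G_\gamma=G_\gamma(T,\tau)=T^{<\gamma}\rtimes\langle t\rangle,$$
where $t$ has infinite order and $txt^{-1}=\tau(x)$. The subgroups $G_\alpha$, $\alpha\le\gamma$, form a continuous chain with $G_0=\langle t\rangle$ and $G_1=T\rtimes\langle t\rangle$. All its steps are alike: the projection $G_{\alpha+1}\to G_1$ to the last coordinate identifies $G_{\alpha+1}/G_\alpha$ with $G_1/G_0$. If $T$ is locally finite, then $G_\gamma$ is elementary amenable of Hirsch length one.
\end{example}

\section{A criterion for the flatness of an augmentation module}\label{s:crit}

Let $T$ be a locally finite group with an automorphism $\tau$. For a finite subgroup $F$ put $e_F=|F|^{-1}\sum_{g\in F}g\in\Q T$. We say that $F$ is \emph{spread} by $\tau$ if the idempotents $e_{\tau^jF}$, $j\in\Z$, generate $\Q T$ as a right ideal. Every subgroup $F'$ of a spread subgroup $F$ is spread, because $e_F=e_{F'}e_F$. We call $\tau$ \emph{spreading} if it spreads every finite subgroup.

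In the regular representation of a finite group, the idempotents of subgroups are orthogonal projections. A combination of such projections with positive coefficients is invertible exactly when their ranges span. So $F$ is spread if and only if some combination of the $e_{\tau^jF}$ with non-negative coefficients is a unit of $\Q T$. In that case $\sum_{j=0}^Ne_{\tau^jF}$ is a unit for some $N$.

The step of the chain in Example~\ref{power} is described by the left $\Q G_1$-module
$$\Delta=\ker\big(\Q[G_1/\langle t\rangle]\to\Q\big).$$

\begin{proposition}\label{flat}
The $\Q G_1$-module $\Delta$ is flat if and only if $\tau$ is spreading.
\end{proposition}

\begin{proof}
Let $\mathfrak a$ be the kernel of $\Q G_1\to\Q\langle t\rangle$. It is the directed union of the direct summands $\Q G_1(1-e_F)$ of $\Q G_1$. Hence $\mathfrak a$ is flat, and for every right $\Q G_1$-module $V$ we have
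$$V\otimes_{\Q G_1}\mathfrak a=\{v\in V:ve_F=0\mbox{ for some finite }F\le T\}.$$
Right multiplication by $t-1$ is injective on $\Q G_1$ and on $\Q\langle t\rangle$, with cokernels $\Q[G_1/\langle t\rangle]$ and $\Q$. The snake lemma gives a flat resolution $0\to\mathfrak a\xrightarrow{t-1}\mathfrak a\to\Delta\to0$. Therefore
$$\Tor_1(V,\Delta)=\{v\in V:vt=v\mbox{ and }ve_F=0\mbox{ for some finite }F\le T\}.$$
Such a vector satisfies $ve_{\tau^jF}=vt^je_Ft^{-j}=0$ for all $j$. So it vanishes if $F$ is spread.

Conversely, assume that $\Delta$ is flat and let $F$ be finite. Then the generator of
$$V=\Q G_1/\big((t-1)\Q G_1+e_F\Q G_1\big)\cong\Q T\Big/\sum_{j\in\Z}e_{\tau^jF}\Q T$$
is zero, which means that $F$ is spread.
\end{proof}

Familiar automorphisms are not spreading. A non-trivial finite invariant subgroup is never spread. The shift of $\bigoplus_\Z\Z/2$ does not spread a coordinate subgroup, since the character which is non-trivial on every coordinate kills all the translates of its idempotent. Nevertheless, the criterion can be met.

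\begin{theorem}\label{main}
There is a locally finite group $T$ with a spreading automorphism $\tau$ such that $T$ is generated by the $\tau$-orbit of an element of order two.
\end{theorem}

We postpone the proof to Section~\ref{s:pf} and turn to the two conjectures.

\section{Computing the Gorenstein dimensions of asymptotic powers}\label{s:tal}

Talelli \cite{Tal} proved that $\Gcd_\Q G\le\Gcd_\Z G$ for every group, and conjectured that equality holds for elementary amenable groups. The best results known to me are those of Emmanouil, Golfis and Ren \cite[\S4]{EGR}. They show that a virtually soluble group of cardinality $\aleph_n$ and Hirsch length $h$ satisfies
$$h\le\Gcd_\Q G\le\Gcd_\Z G\le h+n+1.$$
They also show that the two dimensions differ by at most two for countable elementary amenable groups of finite Hirsch length. The conjecture itself is false.

\begin{theorem}\label{tal}
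For all integers $n,h\ge1$ there is an elementary amenable group $G$ of cardinality $\aleph_n$ and Hirsch length $h$ such that
$$\Gcd_\Q G=\cd_\Q G=n+h\quad\mbox{and}\quad\Gcd_\Z G=n+h+1.$$
\end{theorem}

The theorem follows from Theorem~\ref{main}, fact (F5) and the next two propositions. In both of them $T$ is a non-trivial countable locally finite group with an automorphism $\tau$, and
$$\kappa=\w_n,\qquad G=G_\kappa(T,\tau)\times\Z^{h-1}.$$

\begin{proposition}\label{rat}
If $\tau$ is spreading, then $\cd_\Q G=n+h$.
\end{proposition}

\begin{proof}
A direct factor $\Z$ raises $\cd_\Q$ by exactly one, so we assume that $G=G_\kappa$. For $\alpha\le\kappa$ let $K_\alpha$ be the kernel of $\Q[G/G_0]\to\Q[G/G_\alpha]$. It is spanned by the differences $xG_0-yG_0$ with $x^{-1}y\in G_\alpha$. Hence the chain $(K_\alpha)$ is continuous and $K_0=0$.

The quotient $K_{\alpha+1}/K_\alpha$ is induced from the $\Q G_{\alpha+1}$-module
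$$\Delta_\alpha=\ker\big(\Q[G_{\alpha+1}/G_\alpha]\to\Q\big).$$
By Example~\ref{power}, this is the module $\Delta$ pulled back along $G_{\alpha+1}\to G_1$. The ring $\Q G_1$ is flat over $\Q G_{\alpha+1}$, being the direct limit of the projective modules $\Q[G_{\alpha+1}/F]$ over the finite subgroups $F\le T^{<\alpha}$. So $\Delta_\alpha$ is flat by Proposition~\ref{flat}.

For $\alpha<\kappa$ we have $|\Q G_{\alpha+1}|\le\aleph_{n-1}$, and (F2) gives $\pd\Delta_\alpha\le n$. Induction does not increase projective dimension, so $\pd K_\kappa\le n$ by (F1). Since $\pd\Q[G/G_0]\le1$, the exact sequence $0\to K_\kappa\to\Q[G/G_0]\to\Q\to0$ yields $\cd_\Q G\le n+1$.

Let $C\le T$ be a non-trivial finite subgroup. The augmentation ideal of $\Q[C^{<\kappa}]$ is generated by $\kappa$ independent commuting idempotents, the coordinate copies of $1-e_C$. By (F3), $\cd_\Q G\ge\cd_\Q C^{<\kappa}=n+1$.
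\end{proof}

\begin{proposition}\label{int}
For every automorphism $\tau$ we have $\Gcd_\Z G=n+h+1$.
\end{proposition}

\begin{proof}
The upper bound follows from (F6). For the lower bound we construct a module to which (F5) applies. Put $L=T^{<\kappa}$ and $k=\F_p$, where the prime $p$ is the order of some element of $T$.

Let $V=k^T\oplus kT$, with $T$ acting by left translations and $t$ acting through $\tau$. This module is free over $kF$ for every finite $F\le T$. Define linear maps
$$\iota\colon k^2\to V,\quad(a,b)\mapsto(a\mathbf 1,\,b\cdot1_T),\qquad\qquad
\pi\colon V\to k^2,\quad(f,x)\mapsto(f(1_T),\,\mathrm{aug}(x)),$$
where $\mathbf 1$ is the constant function and $\mathrm{aug}$ is the augmentation. Both maps commute with $t$ if $t$ acts trivially on $k^2$, and $\pi\iota=\mathrm{id}$. Moreover,
\begin{equation}\label{retr}
\iota(k\oplus0)\subset V^T,\qquad \pi(V^F)\subset k\oplus0\ \mbox{ whenever $p$ divides $|F|$}.
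\end{equation}

Consider the algebra $R=\bigotimes_{\alpha<\kappa}k^2$, where $k^2$ has coordinatewise multiplication. Let $\e_\alpha$ be the idempotent $(0,1)$ of the $\alpha$-th factor, and let $I$ be the ideal generated by all $\e_\alpha$. By (F3), $\pd R/I=n+1$. Hence there is a vector space $U$ such that
$$X=\Ext_R^{n+1}(R/I,U\otimes R)\ne0.$$
For finite $K\subset\kappa$ put $\eta_K=\prod_{\alpha\in K}(1-\e_\alpha)$. Then $R/I$ is the direct limit of the projective modules $R\eta_K$. By (F4), $X=\varprojlim^{n+1}_KU\otimes R\eta_K$.

Put $\V=U\otimes\bigotimes_{\alpha<\kappa}V$, where the infinite tensor product is spanned by the tensors almost all of whose factors equal $\iota(1,1)$. This is a $G_\kappa$-module, with $L$ acting factorwise and $t$ diagonally. Let $\D$ be the directed set of pairs $(K,F)$, where $K\subset\kappa$ is finite and $F\le T$ is finite of order divisible by $p$. The finite groups $F^K$, $(K,F)\in\D$, exhaust $L$, and $\V$ is free over each $k[F^K]$. Applying (F4) to $\Z=\varinjlim\Z[L/F^K]$, we get
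$$H^{n+1}(L,\V)=\textstyle\varprojlim^{n+1}_{\D}\V^{F^K}.$$
By naturality this isomorphism commutes with $t$, which acts on $\D$ by $(K,F)\mapsto(K,\tau F)$.

By \eqref{retr}, the tensor powers of $\iota$ and $\pi$ give $t$-equivariant maps of inverse systems over $\D$,
$$U\otimes R\eta_K\to\V^{F^K}\to U\otimes R\eta_K,$$
whose composition is the identity. The projection $(K,F)\mapsto K$ induces an isomorphism $X\cong\varprojlim^{n+1}_\D U\otimes R\eta_K$, again by (F4). Since this projection is $t$-invariant, $t$ acts trivially on the latter group. Thus $H^{n+1}(L,\V)$ maps $t$-invariantly onto $X$, and its $t$-coinvariants are non-zero. By the Wang sequence of $G_\kappa=L\rtimes\langle t\rangle$, they embed into $H^{n+2}(G_\kappa,\V)$. Letting $\Z^{h-1}$ act trivially, we obtain $H^{n+h+1}(G,\V)\ne0$.

Finally, $\V$ is flat over $kL$, being the direct limit of the free modules $kL\otimes_{k[F^K]}\V$. By (F2) it has finite projective dimension over $kL$, and hence over $\Z L$. Since $G/L\cong\Z^h$, the same holds over $\Z G$. Now apply (F5).
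\end{proof}

\begin{remark}
For these groups the value $n+h+1$, which \cite[Conjecture III.1]{BK} predicts for $\cd_\Q G$, is attained only by the integral invariant. Theorem~\ref{tal} does not decide Talelli's conjecture for countable groups.
\end{remark}

\section{Groups of rational homological dimension one}\label{s:one}

Dunwoody \cite{Dun}, extending the theorem of Stallings and Swan, proved that $\cd_kG\le1$ if and only if $G$ acts on a tree with finite vertex stabilizers whose orders are invertible in $k$. Bridson and Kropholler \cite[Conjecture II.1]{BK} proposed a homological counterpart: every group with $\hd_kG=1$ is a filtered colimit of groups of cohomological dimension one over $k$. The maps in the colimit need not be injective. They proved this for elementary amenable groups. Kropholler, Linnell and L\"uck \cite{KLL} had shown that a group with $\hd_\Z G\le1$ is locally free if it satisfies the Atiyah conjecture. Replacing the direct power of $T$ by a free product gives a counterexample over $\Q$.

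\begin{theorem}\label{one}
Let $(T,\tau)$ be as in Theorem~\ref{main}, and let $H=(T*T)\rtimes\langle t\rangle$, where $t$ acts as $\tau$ on both free factors. Then $H$ is generated by three elements and $\hd_\Q H=1$, but $H$ is not a filtered colimit of groups with $\cd_\Q\le1$.
\end{theorem}

\begin{proof}
Let $a,b$ be the two copies of the involution whose orbit generates $T$. Then $H=\langle a,b,t\rangle$.

The group $H$ is the amalgam $G_1*_{\langle t\rangle}G_1'$ of two copies of $G_1$. The chain complex of its Bass--Serre tree gives an exact sequence
$$0\to\Q[H/\langle t\rangle]\to\Q[H/G_1]\oplus\Q[H/G_1']\to\Q\to0.$$
It follows that $\ker(\Q[H/G_1']\to\Q)$ is isomorphic to
$$\ker\big(\Q[H/\langle t\rangle]\to\Q[H/G_1]\big)=\Q H\otimes_{\Q G_1}\Delta,$$
which is flat by Proposition~\ref{flat}. The module $\Q[H/G_1']$ has flat dimension at most one, because $G_1'$ is (locally finite)-by-cyclic. Hence $\hd_\Q H\le1$. Equality holds since $H$ contains $\Z$.

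Assume that $H$ is a filtered colimit of groups $H_\lambda$ with $\cd_\Q H_\lambda\le1$. Since $T$ is locally finite, for some $m\ge1$ the relations
$$a^2=b^2=(atat^{-1})^m=(btbt^{-1})^m=1$$
hold in $H$. So they hold for suitable preimages $a_0,b_0,t_0$ in some $H_\lambda$. By Dunwoody's theorem, $H_\lambda$ acts on a tree with finite vertex stabilizers. The element $t_0$ has infinite order, so it translates an axis by some length $l>0$.

The finite group $\langle a_0,t_0a_0t_0^{-1}\rangle$ fixes a vertex $y$. Then $a_0$ fixes $y$ and $t_0^{-1}y$, and hence the path between them. This path contains a segment of the axis of length $l$. In the same way $b_0$ fixes a segment of the axis of length $l$, and the translates of that segment by the powers of $t_0$ cover the axis. Therefore, for some $j$, the elements $a_0$ and $t_0^jb_0t_0^{-j}$ fix a common vertex and generate a finite group. Their images $a$ and $\tau^j(b)$ are involutions in different free factors of $T*T$, so they generate an infinite group. This is a contradiction.
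\end{proof}

\begin{remark}
The same group refutes the conjecture over every non-zero commutative $\Q$-algebra. It has torsion, so it says nothing about the case $k=\Z$.
\end{remark}

\section{Extending partial automorphisms of finite groups}\label{s:ext}

A \emph{partial automorphism} of a finite group $W$ is an injective homomorphism $\theta\colon A\to W$ defined on a subgroup $A\le W$. We call it \emph{transient} if for every $w\in W\setminus\{1\}$ some iterate $\theta^j(w)$, $j\ge0$, is defined and lies outside $A$. An \emph{extension} of $(W,\theta)$ is a locally finite group containing $W$, together with an automorphism $\tau$ such that $\tau|_A=\theta$. If $\theta$ is transient, then in every extension
\begin{equation}\label{core}
\bigcap_{j\ge0}\tau^{-j}A=1.
\end{equation}
Building locally finite groups by repeatedly extending partial automorphisms goes back to Hall \cite{Hall}. Here we need extensions in which $W$ is spread.

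We begin with a mixing estimate. It combines a count of points on varieties with the use of large representation degrees, as in Gowers \cite{Gow}. Arguments of this kind are well known (see, for example, \cite{BG}). A proof is included because we need uniformity in $p$.

\begin{lemma}\label{mix}
For all $r,N,D$ there is a constant $C$ with the following property. Let $p$ be a prime and $\psi=P/q$, where $q$ and the entries of the $r\times r$ matrix $P$ are polynomials over $\F_p$ in $N$ variables, of degree at most $D$. Put $\Omega=\{x\in\F_p^N:q(x)\ne0\}$ and assume that $1\in\psi(\Omega)\subset\GL_r(p)$. Let $H$ be the group generated by $\psi(\Omega)$, and let $\nu=|\Omega|^{-1}\sum_{x\in\Omega}\psi(x)\in\Q H$. Then every irreducible unitary representation $\rho$ of $H$ satisfies
$$\|\rho(\nu)^{r^2}\|\le C\big((\dim\rho)^{-1/2}+p^{-1}\big).$$
\end{lemma}

\begin{proof}
All bounds below depend only on $r,N,D$, and we may assume that $p$ is large. A non-zero polynomial of bounded degree vanishes on a proportion $O(1/p)$ of the points of an affine space over $\F_p$.

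Let $\psi_j=\psi(x^{(1)})\cdots\psi(x^{(j)})$, in $j$ disjoint sets of variables. Let $Y$ be an $r\times r$ matrix of indeterminates, and let $I_j\subset\F_p[Y]$ be the prime ideal of all $f$ with $f(\psi_j)=0$. Since $1\in\psi(\Omega)$, we have $I_{j+1}\subset I_j$. Write $f(\psi(x)Y)=\sum_ib_i(x)f_i(Y)$ with the $b_i$ linearly independent over $\F_p$. Then $f\in I_{j+1}$ if and only if all $f_i\in I_j$. So $I_j=I_{j+1}$ implies $I_{j+1}=I_{j+2}$. As $\F_p[Y]$ has Krull dimension $r^2$, the ideals $I_j$ with $j\ge r^2$ are all equal to one ideal $I$.

Every element of the finite group $H$ is a value of some $\psi_j$ with $j\ge r^2$. Hence $I$ vanishes on $H$. For the same reason, if $f\notin I$ and $g\in H$, then $f(gY)\notin I$.

Put $\varphi=\psi_{r^2}$, a function of $M=r^2N$ variables $x$. Choose entries $\varphi_1,\dots,\varphi_l$ of $\varphi$ forming a transcendence basis of the field generated by all its entries. Complete them by some of the variables, $z_1,\dots,z_{M-l}$, to a transcendence basis of $\F_p(x)$. Let $u$ be an entry of $\varphi$ or one of the variables. There are at least $B^{M+1}/(M+1)!$ monomials of degree at most $B$ in $u$ and this basis, and they span a space of dimension $O(B^M)$. So $u$ satisfies a non-trivial equation of bounded degree whose coefficients are polynomials of bounded degree in the basis. If $u$ is an entry of $\varphi$, we can choose the equation free of the $z_i$, since these are algebraically independent over the entries of $\varphi$.

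The equations for the entries of $\varphi$ are elements of $I$, and the product $a$ of their leading coefficients is not in $I$. An element $g\in H$ with $a(g)\ne0$ is determined by $l$ of its entries, up to boundedly many choices. So there are $O(p^l)$ such elements. On the other hand, for each $g\in H$ we have $a(g\varphi(x))\ne0$ for at least half of the points $x\in\Omega^{r^2}$. Averaging over $g$ shows that $a$ is non-zero on at least half of $H$. Thus $|H|=O(p^l)$.

The product $b$ of the leading coefficients of the equations for the variables is a non-zero rational function of $x$ of bounded degree. A point $x\in\Omega^{r^2}$ with $b(x)\ne0$ is determined by $\varphi(x)$ and the $z_i$, up to boundedly many choices. So each fibre of $\varphi$ contains $O(p^{M-l})$ such points. Consequently $\nu^{r^2}=\nu'+\nu''$ with non-negative coefficients, where $\nu''$ has total mass $O(1/p)$ and every coefficient of $\nu'$ is $O(p^{-l})=O(1/|H|)$. By Plancherel's formula,
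$$\dim\rho\cdot\|\rho(\nu')\|^2\le|H|\sum_{g\in H}\nu'(g)^2=O(1),$$
and the estimate follows.
\end{proof}

A non-trivial complex representation of $\SL_2(p)$ has degree at least $(p-1)/2$. Since $\SL_2(p)$ normally generates $\SL_d(p)$, the bound in Lemma~\ref{mix} is $O(p^{-1/2})$ whenever $\rho$ is non-trivial on a copy of $\SL_d(p)$ in $H$.

A \emph{Singer cycle} is an element $s\in\GL_d(p)$ of order $p^d-1$. The \emph{Singer subgroup} $\langle s\rangle$ is the multiplicative group of the field $\F_p[s]$, and it has index $d$ in its normalizer. For invertible matrices $w,s$ put
$$\Phi(w,s)=\tr(g)\tr(g^{-1}),\quad\mbox{where }g=w^{-1}sws^{-1}.$$

\begin{lemma}\label{mat}
Let $\theta\colon A\to W$ be transient and $W\ne1$. There are a prime $d>|W|$ and an integer $m$ with the following property. For every sufficiently large prime $p$ there are an embedding $W\le\SL_d(p)$, with a non-zero vector fixed by $W$, and matrices $t_i\in\GL_d(p)$, $i\in\Z/m$, such that:
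\begin{enumerate}
\item[(a)] $t_iat_i^{-1}=\theta(a)$ for all $a\in A$ and all $i$;
\item[(b)] the products $s_i=t_it_{i-1}\cdots t_{i-m+1}$ are Singer cycles;
\item[(c)] for each $w\in W\setminus\{1\}$ the $m$ values $\Phi(w,s_i)$ are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $W$ regularly in $\Gamma=\mathrm{Sym}(W)$. The groups $A$ and $\theta(A)$ act freely with the same number of orbits, so there is $c\in\Gamma$ with $cac^{-1}=\theta(a)$ for $a\in A$. Let $o$ be the order of $c$ and put $A_k=c^{-k}Ac^k$. By \eqref{core}, $A_0\cap\dots\cap A_{o-1}=1$.

Fix a prime $d>2|\Gamma|$. Let $\Gamma$ act on a $d$-element set $X$ with two regular orbits and all other points fixed, and let $*$ be a fixed point. Permutation matrices in a basis $(v_x)_{x\in X}$ embed $\Gamma$ in $\SL_d(p)$. Let $C_k$ be the centralizer of $A_k$ in $\GL_d(p)$. The set of matrices satisfying (a) is $\T=cC_0$, and the set of products of $j$ of them is
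$$\T^j=c^jC_{j-1}\cdots C_1C_0.$$
We shall choose the $t_i$ at random in $\T$. Implied constants do not depend on $p$.
\smallskip

1) \emph{The groups $C_0,\dots,C_{o-1}$ generate $\GL_d(p)$.} For $Z\subset X\setminus\{*\}$ let $u_Z=1+\sum_{y\in Z}E_{y*}$, where the $E_{xy}$ are the matrix units. Let $\delta_Z$ be the diagonal matrix with entries $2$ on $Z$ and $1$ elsewhere. Both matrices lie in $C_k$ if $Z$ is $A_k$-invariant, and
$$\delta_Zu_Y\delta_Z^{-1}u_Y^{-1}=u_{Y\cap Z}.$$
For $y\ne*$ the orbits $A_ky$ intersect in $\{y\}$. So the generated group contains all $1+E_{y*}$ and, by transposition, all $1+E_{*y}$. These matrices generate $\SL_d(p)$. Finally, $C_0$ contains the diagonal matrices which rescale only $v_*$, so all determinants occur.
\smallskip

2) \emph{Condition (b).} Let $\nu$ be the distribution of a product of $o$ independent uniform elements of $\T$. Its support $\T^o$ contains every $C_k$. The set $\T$ consists of the invertible elements of a linear space of matrices. So Lemma~\ref{mix} applies, with $q$ a product of determinants and $H=\GL_d(p)$. It gives $\|\rho(\nu)^{d^2}\|=O(p^{-1/2})$ for irreducible $\rho$ of degree greater than one. For non-trivial $\rho$ of degree one we have $\rho(\nu)=0$, since the determinant is uniformly distributed on $\T$.

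Put $K=d^2(2d^2+1)$. By Fourier inversion, for all $g\in H$,
$$\big||H|\,\nu^K(g)-1\big|\le|H|\max_{\rho\ne1}\|\rho(\nu)^K\|=O(p^{-1/2}).$$
Put $m_0=oK$. For large $p$, a product of $m_0$ or more independent uniform elements of $\T$ takes every value in $H$ with probability at least $1/(2|H|)$.

Let $m=2m_0$, and choose the $t_i\in\T$ independently and uniformly. The matrices $s_i$ are conjugate to each other. The proportion of Singer cycles in $H$ is $\phi(p^d-1)/(d(p^d-1))$, where $\phi$ is Euler's function. Since $\phi(N)/N\ge1/(1+\log_2N)$ for all $N$, condition (b) holds with probability at least a positive constant times $1/\log p$.
\smallskip

3) \emph{Condition (c).} It remains to show that (c) fails with probability $O(1/p)$. Fix $w\ne1$, $i\in\Z/m$ and $1\le j\le m_0$. The difference $\Phi(w,s_i)-\Phi(w,s_{i+j})$ is a rational function of bounded degree on $\T^m$. So it suffices to find one point at which it is non-zero.

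We have $s_{i+j}=us_iu^{-1}$ for $u=t_{i+j}\cdots t_{i+1}$. Once these $j$ factors are chosen, the remaining $m-j\ge m_0$ factors can make $s_i$ any element of $\GL_d(p)$. Thus we need $u\in\T^j$ and $s\in\GL_d(p)$ with
$$\Phi(w,s)\ne\Phi(u^{-1}wu,s).$$
Take $x$ in a regular orbit. Let $\beta$ be the linear form equal to $1$ on $v_{wx}$ and $v_{w^{-1}x}$, and to $0$ on the other basis vectors. Let $s$ be the transvection $v\mapsto v+\beta(v)v_x$. Computing the two traces gives
$$\Phi(g,s)=\big(d-\beta(gv_x)\beta(g^{-1}v_x)\big)^2\quad\mbox{for all }g\in\GL_d(p).$$
In particular, $\Phi(w,s)=(d-1)^2$.

If $c^{-j}wc^j\notin\{w,w^{-1}\}$, take $u=c^j$. Then $\Phi(u^{-1}wu,s)=d^2$.

Otherwise $w\in A_k$ implies $w\in A_{k+j}$. Since $w$ does not lie in all $A_k$, there is $k$ with $0\le k<j$ and $w\notin A_k$. Put $Z=A_kx$ and $u=c^j\delta_Z\in\T^j$. The set $Z$ contains $x$ but neither $wx$ nor $w^{-1}x$. So $u^{-1}wu$ and its inverse send $v_x$ to $2v_{wx}$ and $2v_{w^{-1}x}$, in some order. Hence $\Phi(u^{-1}wu,s)=(d-4)^2$.

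For large $p$, both $d^2$ and $(d-4)^2$ differ from $(d-1)^2$ in $\F_p$.
\end{proof}

\begin{lemma}\label{fin}
Let $\theta\colon A\to W$ be transient and $W\ne1$. Then $(W,\theta)$ has a finite extension $(E,\tau)$ in which $W$ is spread.
\end{lemma}

\begin{proof}
Take the data of Lemma~\ref{mat} for a large prime $p$. Embed $W$ diagonally in $E=\SL_d(p)^{\Z/m}$ and define $\tau$ by $(\tau y)_i=t_iy_{i-1}t_i^{-1}$. By (a), $\tau$ extends $\theta$. The power $\tau^m$ acts on the $i$-th factor as conjugation by $s_i$. For $w\in W$ put
$$\mu_w=\frac1{p^d-1}\sum_{j=1}^{p^d-1}\tau^{mj}(w)\in\Q E.$$
Fix $w\ne1$, and let $H\le E$ be generated by all the elements $\tau^{mj}(w)^{-1}\tau^{mj'}(w)$. We claim that $H=E$.

The projection $H_i$ of $H$ to the $i$-th factor is normalized by $s_i$. The group $H_i\langle s_i\rangle$ contains the Singer cycles $s_i$ and $w^{-1}s_iw$. By Kantor's theorem \cite{Kan}, a subgroup of $\GL_d(p)$ containing a Singer cycle has a naturally embedded normal subgroup $\GL_{d/f}(p^f)$ for some divisor $f$ of $d$. As $d$ is prime, $H_i\langle s_i\rangle$ either equals $\GL_d(p)$ or normalizes a Singer subgroup $S$.

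Assume the latter. If a Singer cycle $s$ normalizes $S$, then $s^d$ is a non-scalar element of $S\cap\langle s\rangle$. Since $d$ is prime, this element generates both fields $S\cup\{0\}$ and $\F_p[s]$, so $\langle s\rangle=S$. Thus $\langle s_i\rangle=S=w^{-1}\langle s_i\rangle w$, and $w$ normalizes $S$. The order of $w$ is less than $d$, so $w\in S$. This is impossible, because $w\ne1$ fixes a non-zero vector. Hence $H_i$ is normal in $\GL_d(p)$ with cyclic quotient, and $H_i=\SL_d(p)$.

We now use a standard consequence of Goursat's lemma. A proper subgroup of a finite product of non-abelian simple groups which projects onto every factor projects onto the graph of an isomorphism in some pair of factors. The automorphisms of $\PSL_d(p)$ are generated by conjugations by $\GL_d(p)$ and by the inverse transpose. They all preserve the function $\tr(g)\tr(g^{-1})$, which is well defined on $\PSL_d(p)$. By (c), this function takes distinct values on the coordinates of $w^{-1}\tau^m(w)\in H$. So $H$ maps onto $\PSL_d(p)^m$. Since $E$ is perfect, $H=E$, as claimed.

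The matrices $s_i$ have the same minimal polynomial. So, as $j$ runs from $1$ to $p^d-1$, the tuple $(s_i^j)_i$ runs once through the tuples $(x(s_i))_i$, where $x$ is a non-zero polynomial over $\F_p$ of degree less than $d$. Therefore Lemma~\ref{mix} applies to $\nu=\mu_w^*\mu_w$, where $*$ inverts group elements. Here $r=md$, the variables are the coefficients of two polynomials $x,x'$, and $q=\det x(s_1)\det x'(s_1)$. For every non-trivial irreducible unitary representation $\rho$ of $E$ we obtain
$$\|\rho(\mu_w)\|^{2r^2}=\|\rho(\nu)^{r^2}\|=O(p^{-1/2}).$$

Choose $p$ so large that $\|\rho(\mu_w)\|<1/|W|$ for all such $\rho$ and all $w\ne1$. Since $\mu_1=1$, the element
$$\sum_{w\in W}\mu_w=\frac{|W|}{p^d-1}\sum_{j=1}^{p^d-1}e_{\tau^{mj}W}$$
is invertible in every non-trivial irreducible representation. In the trivial representation it acts as $|W|$. Hence it is a unit of $\Q E$, and $W$ is spread.
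\end{proof}

The automorphism just constructed has finite order, so Lemma~\ref{fin} cannot be applied to it again. The next lemma removes the periodicity and keeps $W$ spread.

\begin{lemma}\label{aper}
Let $\theta\colon A\to W$ be transient, and let $(E,\tau)$ be a finite extension in which $W$ is spread. Then $(W,\theta)$ has an extension $(L,\sigma)$ in which $W$ is spread and every non-trivial element has infinite $\sigma$-orbit.
\end{lemma}

\begin{proof}
Choose $N$ such that $y=\sum_{j=0}^Ne_{\tau^jW}$ is a unit of $\Q E$. Choose a prime $\ell$ dividing neither $|W|$ nor any denominator of a coefficient of $y^{-1}$.

Let $\Pi=E\rtimes\langle t\rangle$, where $t$ has infinite order and acts as $\tau$. Let $M=\F_\ell[\Pi/A]$, and let $v_0\in M$ be the basis vector given by the coset $A$. In the group $M\rtimes\Pi$ consider the locally finite normal subgroup $L=M\rtimes E$ and the element $t'=(0,t)(v_0,1)$. Let $\sigma$ be conjugation by $t'$ on $L$. It induces $\tau$ on $L/M=E$. Since $A$ fixes $v_0$, it agrees with $\theta$ on $A\le\{0\}\times E$.

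Assume that $(v,g)\in L$ is fixed by $\sigma^J$ for some $J\ge1$. We may take $J$ to be a multiple of the order of $\tau$, so that $z=t^J$ is central in $\Pi$. Then $(t')^J=(b,z)$, where $b=\sum_{j=1}^Jt^jv_0$. That $(v,g)$ commutes with $(b,z)$ means that
$$(g-1)b=(z-1)v.$$
So $g$ fixes the image of $b$ in $\F_\ell[\Pi/A\langle z\rangle]$. This image is the sum of the $J$ cosets $t^jA\langle z\rangle$, which lie over distinct elements of $\Pi/E\langle z\rangle$. Hence $g$ fixes each of these cosets. This means that $g\in\tau^jA$ for all $j$, and \eqref{core} gives $g=1$. Then $zv=v$. All orbits of $z$ on $\Pi/A$ are infinite, so $v=0$.

It remains to show that $x=\sum_{j=0}^Ne_{\sigma^jW}$ is a unit. It lies in $\Z_{(\ell)}L_0$ for some finite subgroup $L_0\le L$ containing $E$. Its image in $\F_\ell E$ is the reduction of $y$, which is a unit by the choice of $\ell$. The kernel of $\F_\ell L_0\to\F_\ell E$ is nilpotent, because $L_0\cap M$ is a normal $\ell$-subgroup of $L_0$. So $x$ is a unit modulo $\ell$. Therefore multiplication by $x$ on $\Q L_0$ has non-zero determinant, and $x$ is a unit of $\Q L_0$.
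\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:pf}

We interleave the extensions of Lemmas~\ref{fin} and~\ref{aper}. This produces finite groups $W_0\le W_1\le\cdots$, partial automorphisms $\theta_k\colon A_k\to W_k$ and integers $N_k\ge0$ such that for every $k\in\w$:
\begin{enumerate}
\item[(a)] $\theta_k$ is transient and $\theta_{k+1}$ extends $\theta_k$;
\item[(b)] the groups $\theta_{k+1}^jW_k$ are defined for $-1\le j\le N_k+1$, and they generate $W_{k+1}$;
\item[(c)] $\sum_{j=0}^{N_k}e_{\theta_{k+1}^jW_k}$ is a unit of $\Q W_{k+1}$.
\end{enumerate}

Let $W_0$ have order two and let $A_0=1$. Assume that $(W_k,\theta_k)$ has been constructed. By Lemmas~\ref{fin} and~\ref{aper}, it has an extension $(L,\sigma)$ in which $W_k$ is spread and all non-trivial elements have infinite orbits. Choose $N_k$ such that $\sum_{j=0}^{N_k}e_{\sigma^jW_k}$ is a unit of $\Q L$, and put
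$$W_{k+1}=\langle\sigma^jW_k:-1\le j\le N_k+1\rangle,\qquad A_{k+1}=W_{k+1}\cap\sigma^{-1}W_{k+1},\qquad\theta_{k+1}=\sigma|_{A_{k+1}}.$$
The group $W_{k+1}$ is finite because $L$ is locally finite. The forward $\sigma$-orbit of a non-trivial element is infinite, so it leaves $W_{k+1}$. Hence $\theta_{k+1}$ is transient. It extends $\theta_k$ and satisfies (b) by construction. The sum in (c) is not a zero divisor in the finite-dimensional algebra $\Q W_{k+1}$, so it is a unit there. This completes the induction.

Put $T=\bigcup_kW_k$ and $\tau=\bigcup_k\theta_k$. By (b), $W_k$ lies in both the domain and the range of $\theta_{k+1}$. So $\tau$ is an automorphism of the locally finite group $T$. Again by (b), $T$ is generated by the $\tau$-translates of $W_0$. Every finite subgroup of $T$ lies in some $W_k$, and $W_k$ is spread by (c). Therefore $\tau$ is spreading.\hfill$\square$

\end{document}
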